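\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{qu}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\Ball}{\mathbb B}
\newcommand{\Diff}{\mathrm{Diff}}\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\PU}{\mathrm{PU}}\newcommand{\U}{\mathrm U}
\newcommand{\Ga}{\Gamma}\newcommand{\al}{\alpha}\newcommand{\la}{\lambda}
\newcommand{\bs}{\backslash}

\begin{document}

\title{Unbounded Pontryagin classes of flat sphere bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there is no Milnor--Wood inequality for Pontryagin classes of
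smooth flat sphere bundles. Every nonzero Pontryagin polynomial of degree
$0<4j<n$ takes unbounded values on the smooth flat $S^n$-bundles over a single
closed manifold. For monomials the bundles can be taken real analytic, and the
base can be any closed complex hyperbolic manifold of dimension $4j$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $B$ be a closed oriented manifold, and let $\Diff^r(S^n)$ be the group of
orientation-preserving $C^r$ diffeomorphisms of the sphere, where $r=\infty$ or
$r=\omega$ (real analytic). A homomorphism $\rho:\pi_1(B)\to\Diff^r(S^n)$
determines a flat sphere bundle $E_\rho\to B$, which has Pontryagin classes
$p_i(E_\rho)\in H^{4i}(B;\Q)$. If $\dim B=4j>0$ and $P\in\R[p_1,p_2,\ldots]$ is
homogeneous of degree $4j$, we get a \emph{Pontryagin number}
\[P(\rho)=\langle P(E_\rho),[B]\rangle.\]

For flat circle bundles over a surface, Milnor \cite{milnor58} and Wood
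\cite{wood} bounded the Euler number in terms of the base alone. Ghys
\cite[Question F.1]{langevin} asked whether the Euler number of a flat
$S^3$-bundle obeys a bound of this kind. We study the corresponding problem for
Pontryagin numbers.

\begin{qu}\label{q:main}
Given $P$, $n$ and $B$, is $|P(\rho)|$ bounded as $\rho$ ranges over all
homomorphisms $\pi_1(B)\to\Diff^\infty(S^n)$? What about $\Diff^\omega(S^n)$?
\end{qu}

The usual route to a positive answer is bounded cohomology. If $P$ is
represented by a bounded cocycle on the discrete group $\Diff^r(S^n)$, then
\begin{equation}\label{eq:MW}|P(\rho)|\le C\,\|B\|,\end{equation}
where $\|B\|$ is the simplicial volume and $C$ is independent of $B$ and $\rho$.
Gromov \cite{gromov} proved that characteristic classes of flat bundles are
bounded when the structure group is real algebraic. For transformation groups
the first negative result is Calegari's, on the Euler class of flat plane
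bundles \cite{calegari}. Monod--Nariman \cite{mn} showed that the Euler class
and $p_1$ of flat $S^3$-bundles are unbounded classes.
Fournier-Facio--Monod--Nariman \cite{fmn} proved that $\Homeo(\R^n)$ is
boundedly acyclic and deduced the unboundedness of many characteristic classes
of \emph{topological} flat $S^n$-bundles. The passage from $\R^n$ to $S^n$ by
one-point compactification is not available for diffeomorphisms. In the other
direction, Maruyama \cite{maruyama} recently showed that the Pontryagin classes
of $\Diff^\infty(S^n)$ have a weak boundedness property (they are hyperbolic
classes).

To our knowledge, the boundedness of $p_i$ was open for smooth flat sphere
bundles when $i\ge2$, and for analytic ones for all $i$. Note also that a
negative answer to Question \ref{q:main} says more than the failure of
\eqref{eq:MW}, since the base is not allowed to vary.

\vspace{.1in}
\noindent This paper has three aims.
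\begin{enumerate}
\item Answer Question \ref{q:main} for every Pontryagin polynomial whose degree
is less than the dimension of the fiber.
\item Do so with explicit actions over a fixed base, with no appeal to vanishing
theorems for bounded cohomology.
\item Treat real analytic actions, where arguments with compactly supported
diffeomorphisms cannot be used.
\end{enumerate}

\vspace{.1in}
\noindent{\bf Main results.} By a \emph{ball quotient} we mean a closed manifold
$\Ga\bs\Ball^m$, where $\Ball^m\subset\C^m$ is the open unit ball and $\Ga$ is a
torsion-free cocompact lattice in $\PU(m,1)$. These exist for every $m$
\cite{borel}.

\begin{thm}\label{thm:smooth}
Let $P\ne0$ be a Pontryagin polynomial of degree $4j>0$, and let $n>4j$. There
is a product $B$ of ball quotients, of dimension $4j$, and a sequence
$\rho_k:\pi_1(B)\to\Diff^\infty(S^n)$ such that $|P(\rho_k)|\to\infty$.
\end{thm}

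\begin{thm}\label{thm:analytic}
Let $M$ be any ball quotient of real dimension $4j>0$, and let $P\neq0$ be a
Pontryagin polynomial of degree $4j$. Assume that either
\begin{itemize}
\item[(i)] $P$ is a monomial in the $p_i$ and $n>4j$, or
\item[(ii)] $n\ge6j-1$.
\end{itemize}
Then $P(\rho)$ is unbounded as $\rho$ ranges over the homomorphisms
$\pi_1(M)\to\Diff^\omega(S^n)$.
\end{thm}

For example, every complex hyperbolic surface $\Ga\bs\Ball^2$ is the base of
infinitely many flat analytic $S^5$-bundles, no two of which are isomorphic even
as topological bundles. Comparing the theorems with \eqref{eq:MW} gives the
following.

\begin{cor}\label{cor:bounded}
No nonzero Pontryagin polynomial of degree $0<4j<n$ lies in the image of the
comparison map
\[H^{4j}_b\big(\Diff^\infty(S^n);\R\big)\to
H^{4j}\big(B\Diff^\infty(S^n)^\delta;\R\big).\]
The same holds for $\Diff^\omega(S^n)$ under the hypotheses of Theorem
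\ref{thm:analytic}. In particular, $p_j$ is an unbounded class of
$\Diff^\omega(S^n)$ for all $n>4j$.
\end{cor}

Unbounded classes are nonzero. So the Pontryagin monomials of each degree less
than $n$ are linearly independent for flat smooth $S^n$-bundles, whatever the
parity of $n$. For odd $n$, Nariman \cite{nariman} proved nonvanishing in all
degrees, answering a question of Haefliger.

Our results settle the stable problem: no Pontryagin polynomial satisfies a
Milnor--Wood inequality on spheres of large dimension. They do not cover degrees
$4j\ge n$, and they say nothing about the Euler class; see Remark
\ref{rmk:range}.

\vspace{.1in}
\noindent{\bf Method of proof.} Let $M=\Ga\bs G/K$ be a closed locally symmetric
manifold of noncompact type. Tshishiku \cite{tshishiku} computes the Pontryagin
classes of $M$ by regarding its unit tangent bundle as a flat bundle, whose
monodromy is the action of $\Ga$ on the visual boundary of $G/K$. Since this
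action extends to $G$, the computation takes place in $H^*(BK)$ and reduces to
the weights of a representation of $K$.

We use this idea in the opposite direction, to \emph{produce} flat bundles with
known Pontryagin classes. For $G=\PU(m,1)$ we extend the boundary action to a
sphere of two more dimensions, rotating the new coordinate by the $k$-th power
of a circle-valued cocycle. The group $\Ga$ and the sphere do not depend on $k$,
but one weight of $K$ is proportional to $k$. Each monodromy factors as
\[\Ga\xrightarrow{\al_3}G^\delta\xrightarrow{\al_2}G
\xrightarrow{\al_1}\Homeo(S^n),\]
and following \cite{tshishiku} we examine one at a time the maps
\begin{equation}\label{eq:main}
\boxed{H^*\big(B\Homeo(S^n)\big)\xrightarrow{\al_1^*}H^*(BG)
\xrightarrow{\al_2^*}H^*(BG^\delta)\xrightarrow{\al_3^*}H^*(B\Ga).}
\end{equation}

\vspace{.05in}
\noindent\underline{Step 1.} The map $\al_1^*$ is read off from the weights of
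$K$. This is the only step in which $k$ appears.

\vspace{.05in}
\noindent\underline{Step 2.} The Chern--Weil relations in the kernel of
$\al_2^*$ express every Pontryagin class through one class of degree two for
each simple factor of $G$.

\vspace{.05in}
\noindent\underline{Step 3.} The top power of each of these classes survives
$\al_3^*$, because it is a multiple of a power of the K\"ahler class.

\vspace{.1in}
\noindent{\bf Structure of the paper.} Section \ref{sec:flat} fixes the
definition of the Pontryagin classes of a sphere bundle. The actions are
constructed in Section \ref{sec:actions}. Step 1 occupies Section
\ref{sec:step1}, and Steps 2 and 3 occupy Section \ref{sec:step2}. The theorems
are proved in Section \ref{sec:computations}. Cohomology has rational
coefficients unless we say otherwise.

\section{Pontryagin classes of flat sphere bundles}\label{sec:flat}

Taking the open cone on each fiber turns a topological $S^n$-bundle into a
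topological $\R^{n+1}$-bundle. The map $BO\to B\mathrm{Top}$ is a rational
homology equivalence \cite{ks}, so there are classes
$q_i\in H^{4i}(B\Homeo(S^n))$ whose value on the unit sphere bundle of a vector
bundle $W$ is $p_i(W)$; see \cite[\S2]{tshishiku}. We write $p_i(E)$ for the
value of $q_i$ on a sphere bundle $E$.

Let $G$ be a connected semisimple Lie group with finite center, $K\subset G$ a
maximal compact subgroup, and $\Ga\subset G$ a torsion-free cocompact lattice.
The manifold $\Ga\bs G/K$ is a model for $B\Ga$. For an orthogonal
representation $V$ of $K$, let $S(V)$ be its unit sphere.

\begin{lem}\label{lem:linear}
Suppose that $G$ acts continuously on $S(V)$, extending the linear action of
$K$. Then the flat bundle $\Ga\bs(G/K\times S(V))\to\Ga\bs G/K$ is isomorphic to
the unit sphere bundle of $\Ga\bs G\times_KV$.
\end{lem}

\begin{proof}
The map $G\times_KS(V)\to G/K\times S(V)$ given by $[g,v]\mapsto(gK,g\cdot v)$
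is a $G$-equivariant isomorphism of bundles over $G/K$. Divide by $\Ga$.
\end{proof}

So it suffices to find representations $V$ of $K$, of fixed dimension and with
large weights, for which the action on $S(V)$ extends to $G$.

\section{Twisting the action on the visual boundary}\label{sec:actions}

\subsection{One factor}\label{sec:one}
Let $G=\PU(m,1)$, the group of holomorphic automorphisms of $\Ball^m$. The
stabilizer of $0$ is $K=\U(m)$, acting linearly. Each $g\in G$ is a fractional
linear map. It is holomorphic on a neighborhood of $\overline{\Ball}{}^m$, and
its complex Jacobian determinant $J(g,z)$ does not vanish there. The unit
sphere, with the resulting action, is the visual boundary of $G/K$. Put
\[a(g,z)=|J(g,z)|^{1/(m+1)},\qquad u(g,z)=J(g,z)/|J(g,z)|.\]
These functions are real analytic near $G\times\overline{\Ball}{}^m$. By the
chain rule both satisfy the cocycle identity $c(gg',z)=c(g,g'z)\,c(g',z)$. For
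$A\in K$ we have $a(A,z)=1$ and $u(A,z)=\det A$. We also have the classical
formula
\begin{equation}\label{eq:ball}1-|gz|^2=a(g,z)^2\,(1-|z|^2).\end{equation}
Indeed, if $g$ is represented by a matrix in $\mathrm{SU}(m,1)$ and $D(z)$ is
the denominator of the fractional linear map, then
$1-|gz|^2=|D(z)|^{-2}(1-|z|^2)$ and $J(g,z)=D(z)^{-(m+1)}$.

For $k\in\Z$ let $\C_k$ be the representation $\det^k$ of $K$. Let $\R^d$ denote
the trivial representation of dimension $d\geq0$.

\begin{prop}\label{prop:analytic}
Let $k_1,\ldots,k_r\in\Z$ and
$V=\C^m\oplus\C_{k_1}\oplus\cdots\oplus\C_{k_r}\oplus\R^d$. The action of $K$ on
$S(V)$ extends to a real analytic action of $G$.
\end{prop}

\begin{proof}
For $(z,w_1,\ldots,w_r,t)\in S(V)$ we have $|z|\le1$. Writing $a=a(g,z)$ and
$u=u(g,z)$, set
\[g\cdot(z,w_1,\ldots,w_r,t)=
\big(gz,\ a\,u^{k_1}w_1,\ \ldots,\ a\,u^{k_r}w_r,\ a\,t\big).\]
The square of the norm of the right side is $|gz|^2+a^2(1-|z|^2)$, which is $1$
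by \eqref{eq:ball}. The cocycle identities show that this is an action. It is
analytic because $a$ and $u$ are, and on $K$ it is the given linear action.
\end{proof}

For $r=d=0$ this is the action on the visual boundary.

\subsection{Flattening at the boundary}
A product of closed balls has corners, and the formula above has no obvious
analogue for it. We first modify the action on each ball so that it extends
smoothly to $\C^m$. The double exponential change of coordinates used for this
is due to Muller \cite{muller} and Tsuboi \cite{tsuboi}; see also Parkhe
\cite{parkhe}.

\begin{lem}\label{lem:flatten}
There is a smooth action $(g,z)\mapsto g*z$ of $G=\PU(m,1)$ on $\C^m$, and a
smooth cocycle $v:G\times\C^m\to\U(1)$ for this action, such that
\begin{itemize}
\item[(i)] $A*z=Az$ and $v(A,z)=\det A$ for all $A\in K$;
\item[(ii)] the closed unit ball is invariant, and $|g*z|=|z|$ whenever
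$|z|\ge1$.
\end{itemize}
\end{lem}

\begin{proof}
Define smooth functions on $\R$ by $\epsilon(s)=e^{-1/s}$ and
$\tau(s)=\exp(-e^{1/s})$ for $s>0$, and $\epsilon(s)=\tau(s)=0$ for $s\le0$.
Choose a smooth function $f:[0,\infty)\to[0,1]$ such that $f(x)=x$ near $0$,
$f'>0$ on $[0,1)$, and
\[1-f(x)^2=\tau(1-x)\qquad\text{for }x\ge x_0,\]
where $x_0<1$. Let $h(z)=f(|z|)\,z/|z|$, with $h(0)=0$. The map
$h:\C^m\to\overline{\Ball}{}^m$ is smooth and $K$-equivariant. It restricts to a
homeomorphism $h_0$ of the closed ball, which is a diffeomorphism of the open
ball. On $\{|z|\ge1\}$ it is the radial projection to the unit sphere. Put
\[g*z=\begin{cases}h_0^{-1}\big(g\,h(z)\big)&|z|\le1,\\
|z|\cdot g\big(z/|z|\big)&|z|\ge1.\end{cases}\]
The two formulas agree on the unit sphere and define an action satisfying
$h(g*z)=g\,h(z)$. Hence $v(g,z)=u(g,h(z))$ is a smooth cocycle. Properties (i)
and (ii) are immediate.

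It remains to check that the action is smooth near a point $(g,z)$ with $|z|=1$.
The direction of $g*z$ is the direction of $g\,h(z)$, which depends smoothly on
$(g,z)$. For the radial coordinate, write
\[s=1-|z|,\qquad s'=1-|g*z|,\qquad b=2\log a(g,h(z)).\]
Then $b$ is a smooth function of $(g,z)$. For small $s>0$, equation
\eqref{eq:ball} reads $\tau(s')=e^b\tau(s)$, that is, $e^{1/s'}=e^{1/s}-b$.
Therefore
\[s'=\frac{s}{1+s\log\big(1-b\,\epsilon(s)\big)}.\]
This formula also holds for $s\le0$, where it gives $s'=s$. Its right side is
smooth near $s=0$.
\end{proof}

\subsection{Several factors}\label{sec:several}
Now let
\[G=\PU(m_1,1)\times\cdots\times\PU(m_\ell,1),\qquad
K=\U(m_1)\times\cdots\times\U(m_\ell).\]
Let $\C_k$ be the $k$-th power of the determinant of the first factor of $K$.

\begin{prop}\label{prop:smooth}
Let $k\in\Z$ and $V=\C^{m_1}\oplus\cdots\oplus\C^{m_\ell}\oplus\C_k\oplus\R^d$.
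The action of $K$ on $S(V)$ extends to a smooth action of $G$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:flatten} to each factor, and let $G$ act on $V$ by
\[(g_1,\ldots,g_\ell)\cdot(z_1,\ldots,z_\ell,w,t)=
\big(g_1*z_1,\ldots,g_\ell*z_\ell,\ v(g_1,z_1)^kw,\ t\big).\]
This action is smooth, and it extends the linear action of $K$. Choose a smooth
function $\psi:\R\to[0,\infty)$ that vanishes on $(-\infty,1]$, has positive
derivative on $(1,\infty)$, and is unbounded. By Lemma \ref{lem:flatten}(ii) the
function
\[F=\psi(|z_1|^2)+\cdots+\psi(|z_\ell|^2)+|w|^2+|t|^2\]
is $G$-invariant. Along each ray from the origin, $F$ is nondecreasing and goes
from $0$ to $\infty$, and its derivative is positive wherever $F>0$. So
$\{F=1\}$ is a smooth $G$-invariant hypersurface meeting each ray once and
transversally. Radial projection is a $K$-equivariant diffeomorphism from this
hypersurface to $S(V)$, and we use it to transport the action.
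\end{proof}

Since $G$ is connected, all of these actions preserve orientation.

\section{Computing $\al_1^*:H^*(B\Homeo(S^n))\to H^*(BG)$}\label{sec:step1}

We treat both constructions at once. Let $G$ and $K$ be as in Section
\ref{sec:several}, and let
\begin{equation}\label{eq:V}
V=\C^{m_1}\oplus\cdots\oplus\C^{m_\ell}\oplus
\C_{k_1}\oplus\cdots\oplus\C_{k_r}\oplus\R^d,
\end{equation}
where $\ell=1$ or $r=1$. Then $G$ acts on $S(V)\cong S^n$ by Proposition
\ref{prop:analytic} or \ref{prop:smooth}. Here
\[n=2(m_1+\cdots+m_\ell)+2r+d-1,\]
which does not depend on the integers $k_b$.

Identify $H^*(BG)=H^*(BK)$ with the ring of polynomials in the variables
$y_{a,i}$ $(1\le a\le\ell,\ 1\le i\le m_a)$ that are symmetric in
$y_{a,1},\ldots,y_{a,m_a}$ for each $a$. Set
\[x_a=\frac{y_{a,1}+\cdots+y_{a,m_a}}{m_a+1},\qquad\kappa_b=(m_1+1)k_b.\]
The weights of $\C^{m_a}$ are the $y_{a,i}$, and the weight of $\C_{k_b}$ is
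$\kappa_bx_1$. Since $\al_1|_K$ is the linear action on $S(V)$,
\begin{equation}\label{eq:step1}
\al_1^*(1+q_1+q_2+\cdots)=\prod_{a,i}(1+y_{a,i}^2)\prod_{b=1}^r(1+\kappa_b^2x_1^2).
\end{equation}

\section{Computing $\al_2^*$ and $\al_3^*$}\label{sec:step2}

By Chern--Weil theory, every class of positive degree in the image of
$H^*(BG_\C)\to H^*(BG)$ lies in the kernel of $\al_2^*$. (Milnor
\cite{milnor83} shows that these classes generate the kernel; we do not need
this.)

Consider one factor $\PU(m,1)$, and drop the index $a$. The complexification is
$\mathrm{PGL}_{m+1}(\C)$, and $\U(m)$ embeds in it by
$A\mapsto[\mathrm{diag}(A,1)]$. The rational cohomology of
$B\mathrm{PGL}_{m+1}(\C)$ is the ring of symmetric polynomials in $m+1$
variables with sum zero. These variables restrict to
$y_1-x,\ldots,y_m-x$ and $-x$. Their power sums of positive degree are killed by
$\al_2^*$, so modulo $\ker\al_2^*$ we have
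\[\sum_{i=1}^me^{y_i-x}+e^{-x}\equiv m+1,\qquad\text{that is,}\qquad
\sum_{i=1}^me^{y_i}+1\equiv(m+1)e^x.\]
Thus $\sum_iy_i^\nu\equiv(m+1)x^\nu$ for every $\nu\ge1$. By Newton's
identities,
\begin{equation}\label{eq:step2}
\prod_{i=1}^m(1+y_i^2)\equiv(1+x^2)^{m+1}\pmod{\ker\al_2^*}.
\end{equation}

Now let $M_a=\Ga_a\bs\Ball^{m_a}$ be ball quotients, and put
$\Ga=\Ga_1\times\cdots\times\Ga_\ell$ and $B=M_1\times\cdots\times M_\ell$. The
representation $\C^{m_a}$ is the isotropy representation of $\U(m_a)$, so
$\al_3^*\al_2^*(x_a)$ is the pullback of $c_1(M_a)/(m_a+1)$. We denote this class
again by $x_a$. The complex hyperbolic metric is K\"ahler--Einstein with negative
Ricci curvature, so $x_a$ is a nonzero multiple of the K\"ahler class of $M_a$.
Consequently $x_a^{m_a+1}=0$ and
\begin{equation}\label{eq:step3}
c_B:=\langle x_1^{m_1}\cdots x_\ell^{m_\ell},[B]\rangle\ne0.
\end{equation}
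Lemma \ref{lem:linear}, \eqref{eq:step1} and \eqref{eq:step2} now give the
formula on which both theorems rest.

\begin{prop}\label{prop:formula}
Let $V$ be as in \eqref{eq:V}, and let $\rho$ be the restriction to $\Ga$ of the
action of $G$ on $S(V)$. The total Pontryagin class of $E_\rho\to B$ is
\[p(E_\rho)=\prod_{a=1}^\ell(1+x_a^2)^{m_a+1}\prod_{b=1}^r(1+\kappa_b^2x_1^2).\]
\end{prop}

\section{Computations}\label{sec:computations}

\subsection{Analytic actions}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
Take $\ell=1$, $m=m_1=2j$, $B=M$ and $x=x_1$. The actions are analytic by
Proposition \ref{prop:analytic}.

\vspace{.05in}
\noindent{\bf Case (i).} Let $P=p_{i_1}\cdots p_{i_h}$ with $i_1+\cdots+i_h=j$.
Take $r=1$ and $d=n-4j-1\geq0$. By Proposition \ref{prop:formula},
\[P(\rho)=c_M\prod_{\nu=1}^h\left[\binom{m+1}{i_\nu}
+\binom{m+1}{i_\nu-1}\kappa_1^2\right].\]
The binomial coefficients are positive because $1\le i_\nu\le j$, and
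$c_M\neq0$ by \eqref{eq:step3}. Hence $|P(\rho)|\to\infty$ as $k_1\to\infty$.

\vspace{.05in}
\noindent{\bf Case (ii).} Take $r=j$ and $d=n-6j+1\geq0$. Let $\sigma_b$ be the
$b$-th elementary symmetric polynomial in $\kappa_1^2,\ldots,\kappa_j^2$, with
$\sigma_0=1$. By Proposition \ref{prop:formula}, for $1\le i\le j$,
\[p_i(E_\rho)=A_i\,x^{2i},\qquad\text{where}\qquad
A_i=\sum_{b=0}^i\binom{m+1}{i-b}\sigma_b.\]
Each $A_i$ is $\sigma_i$ plus a linear combination of
$\sigma_0,\ldots,\sigma_{i-1}$. So $A_1,\ldots,A_j$ are algebraically
independent elements of $\R[k_1,\ldots,k_j]$. Since $P$ is a nonconstant
polynomial in $p_1,\ldots,p_j$, the number
\[P(\rho)=c_M\,P(A_1,\ldots,A_j)\]
is a nonconstant polynomial in $k_1,\ldots,k_j$. Such a polynomial is unbounded
on $\Z^j$.
\end{proof}

\subsection{Smooth actions}
To reach every polynomial with a single twisted coordinate, we choose the base
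according to $P$. The argument is the triangularity argument used for Pontryagin
numbers of products of projective spaces \cite[\S16]{ms}.

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $s_i\in\Q[p_1,p_2,\ldots]$ be the $i$-th power sum, the $p_i$ being regarded
as elementary symmetric functions. For a partition $\mu=(\mu_1,\ldots,\mu_h)$
of $j$, put $s^\mu=s_{\mu_1}\cdots s_{\mu_h}$. These products form a basis in
degree $4j$, so we can write $P=\sum_\mu c_\mu s^\mu$. Among the partitions with
nonzero coefficient, choose one with the largest number of parts, say
$\la=(\la_1,\ldots,\la_\ell)$.

Set $m_a=2\la_a$, and let $B=M_1\times\cdots\times M_\ell$ with $M_a$ a ball
quotient of complex dimension $m_a$. Then $\dim B=4j$. Take $r=1$, $k_1=k$ and
$d=n-4j-1$, and let $\rho_k$ be the smooth action of $\pi_1(B)$ on $S^n$ given
by Proposition \ref{prop:smooth}. With $\kappa=(m_1+1)k$, Proposition
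\ref{prop:formula} gives
\[s_i(E_{\rho_k})=(m_1+1+\kappa^{2i})\,x_1^{2i}
+\sum_{a=2}^\ell(m_a+1)\,x_a^{2i}.\]

Expand $s^\mu(E_{\rho_k})$ as a polynomial in the $x_a$. Only the monomial
$x_1^{2\la_1}\cdots x_\ell^{2\la_\ell}$ is nonzero on $[B]$. Its occurrences
correspond to the maps $\phi:\{1,\ldots,h\}\to\{1,\ldots,\ell\}$ such that
\[\sum_{\phi(\nu)=a}\mu_\nu=\la_a\qquad\text{for every }a.\]
Such a map is surjective. If $c_\mu\ne0$, then $h\le\ell$ by the choice of
$\la$, so $\phi$ is a bijection and $\mu=\la$. Let $N\ge1$ be the number of
these bijections for $\mu=\la$. We conclude that
\[P(\rho_k)=N\,c_\la\,c_B\,\big(m_1+1+\kappa^{m_1}\big)
\prod_{a=2}^\ell(m_a+1).\]
Since $c_\la\ne0$ and $c_B\ne0$, the absolute value tends to infinity with $k$.
\end{proof}

\subsection{Bounded cohomology}

\begin{proof}[Proof of Corollary \ref{cor:bounded}]
Suppose that $P$ is represented by a group cocycle with supremum norm $C$.
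Pulling it back by $\rho$ and evaluating on real fundamental cycles of $B$ gives
\eqref{eq:MW} for every $\rho$. The simplicial volume of a closed manifold is
finite, so this contradicts Theorem \ref{thm:smooth} in the smooth case and
Theorem \ref{thm:analytic} in the analytic case.
\end{proof}

\begin{rmk}\label{rmk:range}
Some restriction on the degree is necessary. When $n$ is even, the cohomology of
the base injects into that of the total space, and Bott's vanishing theorem
\cite{bott} implies that every Pontryagin polynomial of degree greater than $2n$
is zero on flat smooth $S^n$-bundles. We do not know the answer to Question
\ref{q:main} for the nonzero classes of degree at least $n$. Our fiber contains
the symmetric space together with a twisted coordinate, so its dimension exceeds
that of the base. For the same reason, the twisted bundles constructed here have
zero Euler class.
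\end{rmk}

\begin{thebibliography}{99}

\bibitem{borel} A.~Borel, \emph{Compact Clifford--Klein forms of symmetric
spaces}, Topology 2 (1963).

\bibitem{bott} R.~Bott, \emph{On a topological obstruction to integrability},
Global Analysis, Proc. Sympos. Pure Math. 16, Amer. Math. Soc., 1970.

\bibitem{calegari} D.~Calegari, \emph{Circular groups, planar groups, and the
Euler class}, Geom. Topol. Monogr. 7 (2004).

\bibitem{fmn} F.~Fournier-Facio, N.~Monod and S.~Nariman, \emph{The bounded
cohomology of transformation groups of Euclidean spaces and discs}, with an
appendix by A.~Kupers, preprint, 2024.

\bibitem{gromov} M.~Gromov, \emph{Volume and bounded cohomology}, Publ. Math.
IH\'ES 56 (1982).

\bibitem{ks} R.~Kirby and L.~Siebenmann, \emph{Foundational essays on
topological manifolds, smoothings, and triangulations}, Ann. of Math. Studies
88, Princeton, 1977.

\bibitem{langevin} R.~Langevin, \emph{A list of questions about foliations},
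Differential topology, foliations, and group actions, Contemp. Math. 161, Amer.
Math. Soc., 1994.

\bibitem{maruyama} S.~Maruyama, \emph{Weak boundedness of characteristic classes
for foliated sphere bundles}, arXiv:2612.03386.

\bibitem{milnor58} J.~Milnor, \emph{On the existence of a connection with
curvature zero}, Comment. Math. Helv. 32 (1958).

\bibitem{milnor83} J.~Milnor, \emph{On the homology of Lie groups made
discrete}, Comment. Math. Helv. 58 (1983).

\bibitem{ms} J.~Milnor and J.~Stasheff, \emph{Characteristic classes}, Ann. of
Math. Studies 76, Princeton, 1974.

\bibitem{mn} N.~Monod and S.~Nariman, \emph{Bounded and unbounded cohomology of
homeomorphism and diffeomorphism groups}, Invent. Math. 232 (2023).

\bibitem{muller} M.-P.~Muller, \emph{Sur l'approximation et l'instabilit\'e des
feuilletages}, unpublished, 1982.

\bibitem{nariman} S.~Nariman, \emph{On invariants of foliated sphere bundles},
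preprint, 2023.

\bibitem{parkhe} K.~Parkhe, \emph{Smooth gluing of group actions and
applications}, Proc. Amer. Math. Soc. 143 (2015).

\bibitem{tshishiku} B.~Tshishiku, \emph{Pontryagin classes of locally symmetric
manifolds}, arXiv preprint, 2014.

\bibitem{tsuboi} T.~Tsuboi, \emph{$\Gamma_1$-structures avec une seule feuille},
Ast\'erisque 116 (1984).

\bibitem{wood} J.~Wood, \emph{Bundles with totally disconnected structure
group}, Comment. Math. Helv. 46 (1971).

\end{thebibliography}

\end{document}
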